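\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Isolated Solutions of the Jahn-Teller System and the Location of its Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Hermitian $osp(2,2)$ matrix of order $2n+1$ decides, for every level of the $E\otimes\varepsilon$ Jahn-Teller Hamiltonian and at every coupling, whether it lies below, on or above the $n$th baseline. This holds for all baselines when the electronic splitting is small compared with the angular momentum, and for all but finitely many otherwise. For any splitting, the isolated exact solutions lie below the bottom of the upper adiabatic sheet, and above that energy there is exactly one level between consecutive baselines. For the degenerate system with angular momentum $j+\frac12$, the $n$th baseline carries a level at exactly $\min(n,j)$ couplings. Every level crosses exactly $j$ baselines, once each, and every crossing is an exact solution.
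\end{abstract}

\maketitle

\section{Introduction}

The linear $E\otimes\varepsilon$ model has been the standard example of the dynamical Jahn-Teller (JT) effect since its levels were computed in 1958 \cite{LH}. Judd found that at special couplings it has exact eigenstates, whose energies lie on equally spaced baselines \cite{Judd}. Reik and coworkers obtained these states as terminating series of Bessel functions in the Bargmann-Fock space \cite{Reik}. The other levels are given by transcendental conditions \cite{Reik,Arv}. Recently Iwahara proved that, for the degenerate doublet, the $k$th level increases with the angular momentum \cite{Iwa}.

More is known for the related Rabi model. Ku\'{s} counted its Juddian solutions \cite{Kus}, and Braak expressed its spectrum through a transcendental function \cite{Braak}. Its baselines also carry levels which are not of Judd's type \cite{MPS,KRW}. Batchelor and Li excluded these above an explicit energy and identified the index of each Juddian level. They deduced that, above this energy, at most two levels of one parity lie between consecutive baselines \cite{BL}. Batchelor showed that the sign of the constraint polynomial orders the two levels of equal index \cite{Bat}. For the JT system we know of no corresponding proof of how many isolated solutions exist, which levels they belong to, or how the other levels are placed among the baselines.

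The theory of quasi-exactly solvable (QES) systems \cite{Tur} was applied to the $E\otimes\varepsilon$ problem by K\"{o}rc\"{u}k and Ko\c{c} \cite{KK}, see also \cite{KTKK}. They wrote the Hamiltonian in terms of $osp(2,2)$ and looked for a few levels in spaces of polynomials. Here we use representations of the same superalgebra whose dimension is fixed by the baseline. We first determine all eigenfunctions of closed form (Result 1). We then show that the same finite matrices locate the levels which have no closed form (Result 2). Above an explicit energy there is exactly one level between consecutive baselines (Result 3). Finally we enumerate all the exact solutions of the degenerate system (Result 4).

\section{Realizations of the $E\otimes\varepsilon$ Jahn-Teller Hamiltonian}

With $\Delta=\frac12+2\mu$, the Hamiltonian of \cite{Reik,KK} is
\begin{equation}
H=a_1^\dagger a_1+a_2^\dagger a_2+1+\Delta\sigma_0+2\kappa\left[(a_1+a_2^\dagger)\sigma_++(a_1^\dagger+a_2)\sigma_-\right],
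\label{H}
\end{equation}
where $\sigma_0=\mathrm{diag}(1,-1)$. The degenerate JT system is the case $\Delta=0$. The sign of $\kappa$ is immaterial, and we take $\kappa>0$. We fix the conserved angular momentum $a_1^\dagger a_1-a_2^\dagger a_2+\frac12\sigma_0$ at the value $j+\frac12$, with $j=0,1,2,\dots$. The negative values are obtained by exchanging the two modes, reversing the spin and replacing $\Delta$ by $-\Delta$. We put
\begin{equation}
\nu=j+\tfrac12,\qquad \gamma=\sqrt2\,\kappa,\qquad \beta_n=n+\tfrac12-2\kappa^2\quad(n=0,1,2,\dots).
\end{equation}
The energies $\beta_n$ are the baselines.

In the basis $|2m\rangle=|j+m,m,\uparrow\rangle$, $|2m+1\rangle=|j+m+1,m,\downarrow\rangle$ the Hamiltonian is the Jacobi matrix of \cite{LH}. Its known para-Bose form is
\begin{equation}
H=N+j+1+\Delta\sigma_0+\gamma(b+b^\dagger),\qquad [b,b^\dagger]=1+2\nu\sigma_0,
\label{Jac}
\end{equation}
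where
\[
N|k\rangle=k|k\rangle,\quad \sigma_0|k\rangle=(-1)^k|k\rangle,\quad b|k\rangle=\sqrt{[k]}\,|k-1\rangle,\quad [k]=k+\nu\left(1-(-1)^k\right).
\]
This defines $H$ for every real $j\ge0$. The coupling has relative bound zero with respect to $N$, and a change of $j$ is a bounded perturbation. Hence the spectrum is discrete, and the ordered levels are continuous in $(\kappa,\Delta)$, also at $\kappa=0$, and Lipschitz in $j$. For $\kappa>0$ an eigenvector is determined by its first component, which cannot vanish. The levels
\[
E_0<E_1<E_2<\cdots
\]
are therefore simple and analytic in $\kappa$, and the eigenvectors can be taken real.

We need two realizations of (\ref{Jac}). The first is the radial one, on pairs $(u_\uparrow,u_\downarrow)$ of functions in $L^2(0,\infty)$:
\begin{equation}
H=-\frac12\frac{d^2}{dr^2}+\frac{\nu^2-\nu\sigma_0}{2r^2}+\frac{r^2}{2}+\Delta\sigma_0+2\kappa r(\sigma_++\sigma_-).
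\label{rad}
\end{equation}
The states $|2m\rangle$ and $|2m+1\rangle$ are the normalized functions $(-1)^mr^{l+1/2}e^{-r^2/2}L_m^{l}(r^2)$, with $l=j$ in the upper component and $l=j+1$ in the lower one. With $u=\sqrt r\,\phi$ the quadratic form of $H$ is
\[
\int_0^\infty\left[\frac{|\phi'|^2+r^2|\phi|^2}{2}+\frac{j^2\phi_\uparrow^2+(j+1)^2\phi_\downarrow^2}{2r^2}+\Delta(\phi_\uparrow^2-\phi_\downarrow^2)+4\kappa r\phi_\uparrow\phi_\downarrow\right]r\,dr,
\]
on the functions for which the first two terms have finite integrals. It increases with $j$ and is bounded below by $j/\sqrt2-4\kappa^2-|\Delta|$. By the min-max principle,
\begin{equation}
E_k\ \text{is nondecreasing in } j\ge0,\qquad E_k\to\infty\quad(j\to\infty).
\label{mono}
\end{equation}
This is the centrifugal argument of \cite{Iwa}, applied to real $j$.

The second is the Bargmann-Fock realization $|k\rangle=z^k/\sqrt{[k]!}$, where $[k]!=[1][2]\cdots[k]$ \cite{Ros}. States are entire functions, and
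\begin{equation}
N=z\frac{d}{dz},\qquad (\sigma_0\psi)(z)=\psi(-z),\qquad b^\dagger=z,\qquad b=D=\frac{d}{dz}+\frac{\nu}{z}(1-\sigma_0).
\label{Barg}
\end{equation}
For $F(z)=\psi(z)$, $G(z)=\psi(-z)$ and $\eta=E-j-1$, the equation $H\psi=E\psi$ becomes
\begin{align}
(\gamma+z)F'&=\left(\eta-\gamma z-\frac{\gamma\nu}{z}\right)F+\left(\frac{\gamma\nu}{z}-\Delta\right)G,\notag\\
(\gamma-z)G'&=-\left(\eta+\gamma z+\frac{\gamma\nu}{z}\right)G+\left(\frac{\gamma\nu}{z}+\Delta\right)F.
\label{ode}
\end{align}
After division by $\gamma\pm z$ the coefficients are bounded at infinity, so eigenfunctions are of exponential type. Every entire function of exponential type lies in the domain of all powers of $N$.

The equation $D\chi=\chi$ has the solutions
\begin{align}
\mathcal I(x)&=x^{-j}\left[I_j(x)+I_{j+1}(x)\right]=\frac{1}{2^j\Gamma(j+1)}\sum_{k\ge0}\frac{x^k}{[k]!},\label{I}\\
\mathcal K(x)&=|x|^{-j}\left[K_j(|x|)-\sgn(x)K_{j+1}(|x|)\right]\qquad(x\ \text{real},\ x\neq0),\label{K}
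\end{align}
as follows from the recurrence relations of the modified Bessel functions. We say that a state has \emph{closed form} if it is a finite linear combination of functions $z^s\mathcal I^{(s)}(wz)$, with arbitrary orders $s$ and complex numbers $w$. These are the coherent states of $b$ and their derivatives with respect to $w$. The choice $w=0$ gives all polynomials.

\section{Two finite dimensional $osp(2,2)$ operators}

Let $c_1,c_2$ be two auxiliary bosons, let $f$ be a fermion, and put $\tau=1-2f^\dagger f$. The number conserving bilinears in these operators span $gl(2|1)$, whose simple part $sl(2|1)$ is isomorphic to $osp(2,2)$. They act on the space $V_n$ of states with $c_1^\dagger c_1+c_2^\dagger c_2+f^\dagger f=n$. This space has dimension $2n+1$, with the basis $|2m)=|n-m,m,0\rangle$, $|2m+1)=|n-m-1,m,1\rangle$. We also use the rotated bosons $A=(c_1+c_2)/\sqrt2$ and $B=(c_2-c_1)/\sqrt2$.

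The first operator is a two-mode Jaynes-Cummings Hamiltonian on $V_n$,
\begin{align}
h_n&=c_2^\dagger c_2-c_1^\dagger c_1+\Delta\tau+2\kappa\left[(c_1+c_2)f^\dagger+(c_1^\dagger+c_2^\dagger)f\right]\notag\\
&=A^\dagger B+B^\dagger A+\Delta\tau+2\gamma(Af^\dagger+A^\dagger f).
\label{h}
\end{align}
It does not depend on $j$. It is symmetric and tridiagonal, with
\begin{equation}
(k|h_n|k)=k-n+(-1)^k\Delta,\quad (2m+1|h_n|2m)=2\kappa\sqrt{n-m},\quad (2m-1|h_n|2m)=2\kappa\sqrt m .
\label{hel}
\end{equation}
Its eigenvalues $\lambda_{n,0}<\dots<\lambda_{n,2n}$ are therefore real and simple. We define
\begin{equation}
P_n=\det(h_n+\nu).
\end{equation}
For example, $P_0=\nu+\Delta$ and $P_1=(\nu-\Delta)[(\nu+\Delta)^2-1]-8\kappa^2(\nu+\Delta)$.

The second operator is defined for integer $j$. It acts on $V_j$ and is not Hermitian:
\begin{equation}
Z_j=A^\dagger B+B^\dagger A-\Delta\tau+2\gamma(Bf^\dagger+A^\dagger f),\qquad Q_j(E)=\det(E-Z_j).
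\label{Z}
\end{equation}
It is also tridiagonal in the basis $|k)$, with diagonal entries $k-j-(-1)^k\Delta$. The product of the two entries joining $2m$ and $2m+1$ is $2\gamma^2(m-j)$. For $2m-1$ and $2m$ it is $2\gamma^2m$.

To bound the eigenvalues of $Z_j$ we use the similarity transformation $S=\rho^{A^\dagger A+f^\dagger f/2}$, with $\rho>0$:
\[
SZ_jS^{-1}=\rho A^\dagger B+\rho^{-1}B^\dagger A-\Delta\tau+2\gamma\sqrt\rho\,(Bf^\dagger+A^\dagger f).
\]
The Hermitian part of this operator is
\[
\tfrac12(\rho+\rho^{-1})(c_2^\dagger c_2-c_1^\dagger c_1)+\left[-\Delta\tau+2\kappa\sqrt\rho\,(c_2f^\dagger+c_2^\dagger f)\right].
\]
The square of the last bracket is $\Delta^2+4\kappa^2\rho(c_2^\dagger c_2+f^\dagger f)\le\Delta^2+4\kappa^2\rho j$. Hence every real eigenvalue of $Z_j$ is at most $\frac j2(\rho+\rho^{-1})+\sqrt{\Delta^2+4\kappa^2\rho j}$. For $j\geq1$ we put $\rho j=r^2$, and for $j=0$ the bound is $|\Delta|$. Since $Q_j$ is monic, in both cases
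\begin{equation}
Q_j(E)\ge0\quad\text{for}\quad E\ge U_j:=\inf_{r>0}\left[\frac{j^2}{2r^2}+\frac{r^2}{2}+\sqrt{\Delta^2+4\kappa^2r^2}\right].
\label{U}
\end{equation}
The energy $U_j$ is the bottom of the upper adiabatic sheet, with the centrifugal term $j^2/2r^2$ included. It satisfies $U_j\ge j+|\Delta|$.

\section{Transformation of the Hamiltonian}

We now connect $H$ with $h_n$, for any real $j\ge0$. From (\ref{Jac}) and (\ref{Barg}),
\begin{equation}
H-\beta_n=(z+\gamma)(D+\gamma)+(\nu+\Delta)\sigma_0-n .
\label{fac}
\end{equation}
Put $t=z^2-\gamma^2$ and introduce two bases of the polynomials,
\[
p_{2m}=q_{2m}=t^m,\qquad p_{2m+1}=t^m(z-\gamma),\qquad q_{2m+1}=t^m(z+\gamma).
\]
We have $D(t^m\chi)=t^mD\chi+2mzt^{m-1}\chi$ and $D(z\chi)=(N+1+\nu+\nu\sigma_0)\chi$. Together with $2mz-n(z-\gamma)=(2m-n)(z+\gamma)+2\gamma(n-m)$, these give, for any entire $\chi$,
\begin{equation}
(H-\beta_n)(p_{2m+1}\chi)=q_{2m+1}\left[N+2m+1-n+\nu-\gamma^2-\Delta\sigma_0+\gamma(z-D)\right]\chi+2\gamma(n-m)q_{2m}\chi .
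\label{gen}
\end{equation}
The last term vanishes for $m=n$, and we obtain
\begin{equation}
(H-\beta_n)(p_{2n+1}\chi)=q_{2n+1}L\chi,\qquad L=N+\beta_n+j+1-\Delta\sigma_0+\gamma(b^\dagger-b).
\label{L}
\end{equation}
Next let $d_k=k-n+\nu+(-1)^k\Delta$. Applying (\ref{fac}) to $t^m$, and setting $\chi=1$ in (\ref{gen}), we find
\begin{align}
(H-\beta_n)p_{2m}&=d_{2m}q_{2m}+\gamma q_{2m+1}+2\gamma m\,q_{2m-1},\notag\\
(H-\beta_n)p_{2m+1}&=d_{2m+1}q_{2m+1}+\gamma q_{2m+2}+2\gamma(n-m)q_{2m}.
\label{rec}
\end{align}

By (\ref{L}), $H-\beta_n$ induces a map $M_n$ from the entire functions modulo $p_{2n+1}$ to the entire functions modulo $q_{2n+1}$. These spaces have the bases $p_0,\dots,p_{2n}$ and $q_0,\dots,q_{2n}$. By (\ref{rec}) and (\ref{hel}), the tridiagonal matrices $M_n$ and $h_n+\nu$ have the same diagonal and the same products of opposite off-diagonal entries. Therefore
\begin{equation}
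\det M_n=P_n .
\label{det}
\end{equation}

\section{Solvability on the baselines}

In this section $j\ge0$ is still real. A state of closed form can be written as $\psi(z)=\ell_w\mathcal I(wz)$. Here $\ell$ is a finite linear combination of evaluations of derivatives, acting on the variable $w$. The operator $H$ is symmetric for the bilinear form $(\chi,\psi)=\sum_k[k]!\,\chi_k\psi_k$ on Taylor coefficients, and (\ref{I}) gives $(\chi,\psi)=\mathcal I(0)\ell(\chi)$. Thus $\psi$ is an eigenfunction with energy $E$ exactly when $\ell\ne0$ and
\begin{equation}
\ell\left((H-E)\chi\right)=0\quad\text{for all polynomials }\chi.
\label{ell}
\end{equation}
To solve this condition we write
\[
(H-E)\chi=(z+\gamma)\chi'(z)+\left(\gamma z+\frac{\gamma\nu}z+j+1-E\right)\chi(z)+\left(\Delta-\frac{\gamma\nu}z\right)\chi(-z),
\]
and recall that finitely many derivatives of $\chi$ at finitely many points can be prescribed freely.

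Suppose that $\ell$ has order $s$ at the origin. Then (\ref{ell}) contains $\chi_{s+1}$ with a nonzero multiple of $\gamma[s+1]$ as its coefficient, which is impossible. Suppose next that $\ell$ has order $s$ at a point $w\ne0$ and no higher order at $-w$. Then (\ref{ell}) contains $\chi^{(s+1)}(w)$ with a nonzero multiple of $w+\gamma$, so $w=-\gamma$. It follows that $\ell$ has some order $n$ at $-\gamma$, only lower orders at $\gamma$, and no other terms. The coefficient of $\chi^{(n)}(-\gamma)$ in (\ref{ell}) is then a nonzero multiple of $\beta_n-E$, so $E=\beta_n$.

Such an $\ell$ vanishes on the multiples of $q_{2n+1}=(z+\gamma)^{n+1}(z-\gamma)^n$, and (\ref{ell}) says that it annihilates the range of $M_n$. Conversely, every functional on the quotient which annihilates this range satisfies (\ref{ell}). With (\ref{det}) we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{The Hamiltonian has an eigenfunction of closed form with energy $E$ if and only if $E=\beta_n$ and $P_n=0$ for some $n\ge0$. The eigenfunction is}
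\begin{equation}
\psi(z)=\sum_{s=0}^{n}\alpha_sz^s\mathcal I^{(s)}(-\gamma z)+\sum_{s=0}^{n-1}\alpha'_sz^s\mathcal I^{(s)}(\gamma z),
\label{psi}
\end{equation}
\emph{with real coefficients and $\alpha_n\ne0$.}\medskip

Solutions of this kind are due to Judd and to Reik et al.\ \cite{Judd,Reik}. What we need from Result 1 is that there are no others, and that their condition is the Hermitian eigenvalue problem (\ref{h}). In particular no eigenfunction of (\ref{H}) is a polynomial in the creation operators, so energies obtained from polynomial truncations need not be levels of $H$. For instance, the value $\frac14[5-4\mu-\sqrt{64\kappa^2+(7+4\mu)^2}]$ of \cite{KK} tends to $0$ for $\mu=-\frac14$ and $\kappa\to0$, whereas the spectrum then starts at $1$.

We next show that the baseline carries no level with $P_n\neq0$, provided that
\begin{equation}
|\Delta|\le j+\tfrac12\qquad\text{or}\qquad\beta_n>|\Delta|-j-1 .
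\label{C}
\end{equation}
Suppose that $H\psi=\beta_n\psi$, $\psi(0)=1$ and $P_n\ne0$. Then $M_n$ is invertible, so $\psi=p_{2n+1}\chi$, where $\chi\neq0$ is entire and of exponential type. It follows that $\psi(\gamma)=0$ and, by (\ref{L}), that $L\chi=0$.

Under the second condition in (\ref{C}) this is impossible. Indeed $b^\dagger-b$ is anti-Hermitian, so that
\[
\mathrm{Re}\,\langle\chi,L\chi\rangle\ge(\beta_n+j+1-|\Delta|)\|\chi\|^2>0 .
\]

Under the first condition, both coefficients $\gamma\nu/z\mp\Delta$ in (\ref{ode}) are positive for $0<z<\gamma$. We have $F(0)=G(0)=1$. Let $z_0\le\gamma$ be the largest number such that $F$ and $G$ are positive on $[0,z_0)$. On $[z_0/2,z_0)$ the first equation gives $F'\ge-CF$ with a constant $C$, so $F(z_0)>0$. If $z_0<\gamma$, the second equation gives $G(z_0)>0$ in the same way, contrary to the choice of $z_0$. Hence $z_0=\gamma$ and $\psi(\gamma)>0$, which is again a contradiction.

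Thus, under (\ref{C}), $\beta_n$ is a level if and only if $-\nu$ is an eigenvalue of $h_n$. We now deform a parameter in order to count the levels, as was done for the Rabi model in \cite{BL}. In our case the parameter is $j$.

Fix $n$, $\kappa$, $\Delta$ and a value $j_0$ which satisfies (\ref{C}). Then (\ref{C}) holds for all $j\ge j_0$. The values $j\ge j_0$ for which $\beta_n$ is a level are therefore those among
\begin{equation}
-\lambda_{n,0}-\tfrac12>-\lambda_{n,1}-\tfrac12>\dots>-\lambda_{n,2n}-\tfrac12
\label{list}
\end{equation}
which are at least $j_0$. By (\ref{mono}), a level with $E_k(j_0)>\beta_n$ never meets the baseline for $j\geq j_0$. A level with $E_k(j_0)\le\beta_n$ equals $\beta_n$ on a nonempty interval of such $j$. This interval is a single point $j^{(k)}$, because the list (\ref{list}) is finite. Since the levels are simple, $j^{(0)}>j^{(1)}>\cdots$. Comparison with (\ref{list}) gives $j^{(k)}=-\lambda_{n,k}-\frac12$. Hence $E_k(j_0)\le\beta_n$ exactly when $k\le 2n$ and $j_0\le-\lambda_{n,k}-\frac12$, and the cases of equality correspond.

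\medskip\noindent\textbf{Result 2.} \emph{Assume (\ref{C}). Then, with $\sgn0=0$,}
\begin{equation}
\sgn(E_k-\beta_n)=\sgn\left(\lambda_{n,k}+j+\tfrac12\right)\quad(0\le k\le2n),\qquad E_k>\beta_n\quad(k>2n).
\label{main}
\end{equation}
\emph{In particular, the number of levels below $\beta_n$ equals the number of negative eigenvalues of $h_n+j+\frac12$, and a level on $\beta_n$ has the closed form (\ref{psi}).}\medskip

For $|\Delta|\le\frac12$ this covers all angular momenta, couplings and baselines. For any other $\Delta$ and a given $\kappa$, it omits only finitely many pairs of integers $(j,n)$.

The upper limit $\Delta\le\nu$ in (\ref{C}) cannot be raised. Let $\varphi_\pm$ be the normalized states $\mathcal I(\pm\gamma z)$. Their overlap is $\mathcal I(-\gamma^2)/\mathcal I(\gamma^2)=\nu/(2\gamma^2)+O(\gamma^{-4})$. By (\ref{fac}), the expectation of $H-\beta_0$ in $\varphi_--(\nu+\Delta)\varphi_+/(4\gamma^2)$ is $(\nu^2-\Delta^2)/(4\gamma^2)+O(\gamma^{-4})$. For $\Delta>\nu$ and large $\kappa$ we thus have $E_0<\beta_0$, although $\lambda_{0,0}+\nu=\Delta+\nu>0$.

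\section{Levels above the bottom of the upper sheet}

From now on $j$ has its physical integer values. Suppose that $P_n=0$, and let $\psi=\ell_w\mathcal I(wz)$ be the eigenfunction (\ref{psi}). We shall find the sign of $Q_j(\beta_n)$ by constructing a second solution of the eigenvalue equation.

The operators (\ref{Barg}) also act on smooth functions of a real variable $z\ne0$. On $\mathcal K(wz)$ we have $D_z=w$ and $D_w=z$, while $N$ and $\sigma_0$ act in the same way in both variables. Hence $H_z\mathcal K(wz)=H_w\mathcal K(wz)$. Equation (\ref{ell}) involves only finitely many derivatives at $\pm\gamma$, so it holds for every $\chi$ which is smooth near these points. Consequently
\[
\tilde\psi(z)=\ell_w\mathcal K(wz)
\]
satisfies $H\tilde\psi=\beta_n\tilde\psi$ for real $z\ne0$. It is given by (\ref{psi}) with $\mathcal K$ in place of $\mathcal I$.

The Wronskian $W(z)=\psi(z)\tilde\psi(-z)-\psi(-z)\tilde\psi(z)$ is real analytic for $z>0$. The trace of the system (\ref{ode}) gives $W'=(2nz/t-2\nu/z)W$, so $W$ is a constant multiple of $t^nz^{-2\nu}$. The constant is found at infinity. For $x\to+\infty$ and every $s$, the standard Bessel expansions give
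\begin{align*}
\mathcal I^{(s)}(x)&\sim\sqrt{2/\pi}\,x^{-\nu}e^{x},&\mathcal I^{(s)}(-x)&=O(x^{-\nu-1}e^{x}),\\
\mathcal K^{(s)}(-x)&\sim\sqrt{2\pi}\,x^{-\nu}e^{-x},&\mathcal K^{(s)}(x)&=O(x^{-\nu-1}e^{-x}).
\end{align*}
Therefore $\psi(-z)\tilde\psi(z)\sim2\alpha_n^2(-z^2)^n(\gamma z)^{-2\nu}$, while $\psi(z)\tilde\psi(-z)=O(z^{2n-2\nu-2})$. We obtain
\begin{equation}
W(z)=-2\alpha_n^2(\gamma z)^{-2\nu}(\gamma^2-z^2)^n .
\label{W}
\end{equation}

Now consider the origin. For integer $m\ge0$, the function $K_m(x)-(-1)^{m+1}I_m(x)\ln x$ is $x^{-m}$ times an even entire function. Hence
\begin{equation}
\tilde\psi(z)=(-1)^{j+1}\psi(z)\ln|z|+\sum_{l\ge0}\zeta_l\,z^{\,l-2j-1}.
\label{log}
\end{equation}
The logarithms cancel in $W$, and $z^{2\nu}W\to-2\psi(0)\zeta_0$ as $z\to0^+$. Comparison with (\ref{W}) gives
\begin{equation}
\psi(0)\zeta_0=\alpha_n^2\gamma^{2n-2\nu}>0 .
\label{pos}
\end{equation}

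We insert (\ref{log}) in the eigenvalue equation. We use $(H-\beta_n)(\psi\ln|z|)=(1+\gamma/z)\psi$ and $Dz^k=[k]z^{k-1}$, which holds for all integers $k$. Since $[0]=0$, the coefficients of $z^{-2j-1},\dots,z^{-1}$ form the closed system
\[
(\beta_n-\tilde Z)(\zeta_0,\dots,\zeta_{2j})^T=(-1)^{j+1}\gamma\psi(0)\,(0,\dots,0,1)^T .
\]
The matrix $\tilde Z$ is tridiagonal, with
\[
\tilde Z_{ll}=l-j-(-1)^l\Delta,\quad\tilde Z_{l+1,l}=\gamma,\quad\tilde Z_{2m,2m+1}=2\gamma(m-j),\quad\tilde Z_{2m-1,2m}=2\gamma m .
\]
By the entries listed after (\ref{Z}), its characteristic polynomial is $Q_j$. The product of its superdiagonal entries is $(-1)^j(2\gamma)^{2j}(j!)^2$. Cramer's rule for $\zeta_0$ now reads
\[
Q_j(\beta_n)\,\zeta_0=-\gamma(2\gamma)^{2j}(j!)^2\psi(0).
\]
With (\ref{pos}) and (\ref{U}) we conclude that
\begin{equation}
P_n=0\quad\Longrightarrow\quad Q_j(\beta_n)<0\quad\Longrightarrow\quad\beta_n<U_j .
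\label{PQ}
\end{equation}

Let $\beta_n\ge U_j$. Then $n\ge j$, and the second condition in (\ref{C}) holds. By Result 2 and (\ref{PQ}), $\beta_n$ is not a level. Replace $(\kappa,\Delta)$ by $(\theta\kappa,\theta\Delta)$ and let $\theta$ decrease from $1$ to $0$. The baseline rises and $U_j$ does not, so no level meets the baseline for $\theta>0$. At $\theta=0$ the levels are $k+j+1$ and the baseline is $n+\frac12$. Exactly $n-j$ levels lie below it there, and by continuity the same is true at $\theta=1$. The argument applies also to $\beta_{n+1}$.

\medskip\noindent\textbf{Result 3.} \emph{Let $j\geq0$ be an integer, $\Delta$ real and $\kappa>0$. Every level which lies on a baseline, and hence every level of closed form, is below $U_j$. If $\beta_n\ge U_j$, exactly one level lies between $\beta_n$ and $\beta_{n+1}$, namely $E_{n-j}$. Thus}
\begin{equation}
\left|E_k-(k+j+1-2\kappa^2)\right|<\tfrac12\qquad\text{\emph{whenever}}\quad k+j+\tfrac12-2\kappa^2\ge U_j .
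\end{equation}

\section{Solvability of the degenerate $E\otimes\varepsilon$ system}

We finally set $\Delta=0$, so that Result 2 holds without restriction. We follow the shifted levels
\[
v_k(\kappa)=E_k+2\kappa^2-\tfrac12,\qquad v_k(0)=k+j+\tfrac12 .
\]
The level $E_k$ lies on $\beta_n$ when $v_k=n$.

By (\ref{h}), $h_n$ now anticommutes with $(-1)^{A^\dagger A}$. Its spectrum is symmetric, and $\lambda_{n,n}=0$. As $\kappa\to\infty$, $h_n/\gamma$ tends to $2(Af^\dagger+A^\dagger f)$, whose eigenvalues are $0$ and $\pm2\sqrt i$, $i=1,\dots,n$. Hence $\lambda_{n,n-1}\to-\infty$. Result 2, with $n=k$ and $n=k+1$, gives
\begin{equation}
v_k>k\quad\text{for all }\kappa,\qquad v_k<k+1\quad\text{for large }\kappa .
\label{ends}
\end{equation}
It remains to decide how often a level meets each baseline.

\emph{The case $j\ge1$.} From (\ref{Jac}), $[H,b]=-b-\gamma(1+2\nu\sigma_0)$. The expectation of this commutator vanishes in a normalized eigenstate, so $\langle b\rangle=-\gamma(1+2\nu\langle\sigma_0\rangle)$. The Hellmann-Feynman formula then gives
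\begin{equation}
\frac{dv_k}{d\gamma}=2\gamma+2\langle b\rangle=-4\nu\gamma\langle\sigma_0\rangle .
\label{HF}
\end{equation}
We find the sign of $\langle\sigma_0\rangle$ from (\ref{rad}). The eigenfunctions of (\ref{H}) lie in the domain of all powers of the oscillator Hamiltonian, so they are Schwartz functions on the plane. Their radial parts decay rapidly and are $O(r^{j+1/2})$ at the origin. For $u_\pm=(u_\uparrow\pm u_\downarrow)/\sqrt2$ we have $\langle\sigma_0\rangle=2\int u_+u_-\,dr$ and
\[
-\frac12u_+''+\left(\frac{\nu^2}{2r^2}+\frac{r^2}2+2\kappa r-E\right)u_+=\frac{\nu}{2r^2}u_- .
\]
In particular $u_+$ is not identically zero. We multiply by $r^2u_+$, integrate by parts and put $y=ru_+$. Hardy's inequality $\int y'^2\ge\int y^2/(4r^2)$ gives
\begin{align*}
\frac\nu4\langle\sigma_0\rangle&=\int_0^\infty\left[\frac{y'^2}2+\left(\frac{\nu^2-1}{2r^2}+\frac{r^2}2+2\kappa r-E\right)y^2\right]dr\\
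&\ge\int_0^\infty\left(\frac{\nu^2-\frac34}{2r^2}+\frac{r^2}2+2\kappa r-E\right)y^2\,dr\ \ge\ (U_j-E)\int_0^\infty y^2\,dr .
\end{align*}
The last step uses $\nu^2-\frac34=j^2+j-\frac12\ge j^2$. By Result 3, a level on a baseline has $E<U_j$. Equation (\ref{HF}) therefore shows that
\begin{equation}
v_k=n\quad\Longrightarrow\quad\frac{dv_k}{d\kappa}<0 .
\label{down}
\end{equation}
A level can thus meet a given baseline at most once, and only from above. By (\ref{ends}), $v_k$ takes each of the values $k+1,\dots,k+j$ exactly once, and no other integer value.

The corresponding zeros of $P_n$ are simple. Near such a zero put $\hat\jmath(\kappa)=-\lambda_{n,k}(\kappa)-\frac12$. By Result 2, $v_k=n$ identically along the curve $j=\hat\jmath(\kappa)$. Since $v_k$ is Lipschitz in $j$, a vanishing derivative of $\lambda_{n,k}$ at the zero would contradict (\ref{down}).

\emph{The case $j=0$.} We show that no level meets a baseline. Here $U_0=0$ and $P_0=\frac12$. By Results 2 and 3 it is enough to prove that $-\frac12$ is not an eigenvalue of $h_n$ when $n\ge1$ and $\gamma^2>n+\frac12$.

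In the occupation numbers of $A$, $B$ and $f$, let $e_i=|i,n-i,0\rangle$ and $o_i=|i-1,n-i,1\rangle$. Then
\begin{align*}
h_ne_i&=2\gamma\sqrt i\,o_i+\sqrt{(i+1)(n-i)}\,e_{i+1}+\sqrt{i(n-i+1)}\,e_{i-1},\\
h_no_i&=2\gamma\sqrt i\,e_i+\sqrt{i(n-i)}\,o_{i+1}+\sqrt{(i-1)(n-i+1)}\,o_{i-1}.
\end{align*}
For $1\le i\le n$, one of $e_i,o_i$ is odd under $(-1)^{A^\dagger A}$ and the other is even. Call them $x_i$ and $y_i$ respectively. The $x_i$ span the odd subspace. The tridiagonal $n\times n$ matrix $X_{li}=\langle y_l|h_n|x_i\rangle$ satisfies
\[
X_{ii}=2\gamma\sqrt i,\qquad X_{i,i+1}+X_{i+1,i}=\sqrt{n-i}\,(\sqrt i+\sqrt{i+1}).
\]
Let $g_i$ be the diagonal entry minus the sum of the off-diagonal entries in row $i$ of $\frac12(X+X^T)$. Since $\gamma^2>n+\frac12\geq\frac32$,
\[
g_1=2\gamma-\tfrac12(1+\sqrt2)\sqrt{n-1}>\tfrac12(3-\sqrt2)\gamma>\tfrac12 .
\]
For $i\ge2$ put $a=\sqrt{n-i+1}$ and $\delta=i^{-3/2}/16$, so that $\gamma^2-a^2>i-\frac12$. The binomial series gives $\sqrt{i-1}+\sqrt{i+1}\le2\sqrt i-4\delta$. With the inequality of the arithmetic and geometric means we obtain
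\begin{align*}
g_i&\ge2\sqrt i\,(\gamma-a)+2\delta a=(2\sqrt i-\delta)(\gamma-a)+\delta(\gamma+a)\\
&>2\sqrt{\delta(2\sqrt i-\delta)(i-\tfrac12)}=\frac12\sqrt{\left(2-\frac1{16i^2}\right)\left(1-\frac1{2i}\right)}>\frac12 .
\end{align*}
By Gershgorin's theorem, $x^TXx>\frac12\|x\|^2$ for real $x\ne0$. Hence $\|h_nx\|\ge\|Xx\|>\frac12\|x\|$ for every nonzero real odd vector $x$. An eigenvector with eigenvalue $-\frac12$ would have a nonzero odd part $x$ with $h_n^2x=\frac14x$, so that $\|h_nx\|=\frac12\|x\|$. This is a contradiction. Thus $v_k$, which starts at $k+\frac12$, stays between $k$ and $k+1$.

Collecting the two cases, we arrive at the following.

\medskip\noindent\textbf{Result 4.} \emph{Let $\Delta=0$ and let $j\ge0$ be an integer. As $\kappa$ runs from $0$ to $\infty$, the level $E_k$ crosses each of the $j$ baselines $\beta_{k+j},\dots,\beta_{k+1}$ exactly once and meets no other baseline. Its eigenfunction has closed form at these $j$ couplings and at no other $\kappa>0$. For all $\kappa>0$,}
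\begin{equation}
k+\tfrac12-2\kappa^2<E_k<k+j+\tfrac32-2\kappa^2 .
\end{equation}
\emph{The polynomial $P_n$ has exactly $\min(n,j)$ zeros $\kappa>0$, all simple. In increasing order they belong to the levels $k=\max(0,n-j),\dots,n-1$.}\medskip

As an illustration, the zeros on the baselines $n=1$ and $n=2$ are
\[
8\kappa^2=\nu^2-1,\qquad 32\kappa^2=3\nu^2\pm\sqrt{\nu^4+40\nu^2-32}.
\]
The second formula gives no positive value for $j=0$, one for $j=1$ and two for $j\ge2$, as Result 4 requires. The sector $j=0$ contains the ground state \cite{Iwa}, and it has no eigenfunction of closed form at any nonzero coupling.

\section{Conclusion}

The finite dimensional representations of $osp(2,2)$ carry information about the whole $E\otimes\varepsilon$ spectrum. The determinant of $h_n+j+\frac12$ gives all solutions of closed form. Under the condition (\ref{C}), the signs of its eigenvalues place every level with respect to the $n$th baseline. The operator $Z_j$ confines the exact solutions below the bottom of the upper adiabatic sheet, and above that energy levels and baselines alternate. For the degenerate system the exact solutions have been counted and assigned to their levels, for all baselines and angular momenta.

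Two questions remain open. We have not counted the positive zeros of $P_n$ for $\Delta\ne0$. We have also not decided whether, for $\Delta=0$ and $j\geq1$, two levels can lie between $\beta_n$ and $\beta_{n+1}$ when $\beta_n<U_j$. By Result 2, the second question, like the first, concerns only the finite matrices $h_n$.

\end{document}
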